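\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\begin{center}
{\Large\bf Vertex operator representations of twisted $\Gamma$-Lie algebras for arbitrary $\Gamma$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\textbf{Abstract.} Chen, Tan and Wang represented the twisted $\Gamma$-Lie algebra $\widehat{\cG}(Q,\nu,m,\Gamma)$ by vertex operators when $\Gamma\subset\C^*$ is free abelian. For an arbitrary subgroup $\Gamma$, we prove that such a representation exists if and only if two explicit conditions on the roots of unity in $\Gamma$ hold. When they fail, regularized vertex operators still give a representation, after a change of the central extension and, if necessary, passage to a double cover of $\Gamma$. We determine all submodules of these representations, for every $Q$. For infinite $\Gamma$ we prove a Howe duality at all levels, which shows that their tensor products are completely reducible.

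\section{Introduction}

The basic representation of an affine Kac-Moody algebra has many realizations by vertex operators. After the principal construction \cite{LW1} and the homogeneous construction \cite{FK,S}, Lepowsky \cite{L} and Kac and Peterson \cite{KP} gave constructions for general isometries of the root lattice. In the classical types the same Fock spaces carry much larger Lie algebras, whose vertex operators depend on a further parameter $c\in\C^*$. Chen, Tan and Wang \cite{CTW} unified these algebras as the twisted $\Gamma$-Lie algebras, where $\Gamma$ is the group of parameters. Their main theorem \cite[Theorem 5.2]{CTW} gives a level one representation on a generalized Fock space $V_T$, together with an irreducibility criterion. It assumes that $\Gamma$ is generic, that is, free abelian. The criterion also assumes that the lattice is spanned by vectors of a special form. Our aim is to remove both assumptions. The following results are the closest to ours.

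\begin{itemize}
\item \textbf{Groups with torsion.} Certain groups with torsion occur in the type $A$ constructions of \cite{BGT}. For the isometry $-\mathrm{Id}$ in type $A$, an arbitrary abelian group with a character is treated in \cite{CGJT}, where the Fock space is also decomposed. Trigonometric Lie algebras over such groups are related to vertex algebras and affine Lie algebras in \cite{GLTW}.

\item \textbf{Free fermions.} Fermionic forms of the construction of \cite{L,KP} for $\widehat{\mathfrak{gl}}_N$ and $\widehat{\mathfrak{so}}_{2N}$ were found by ten Kroode and van de Leur \cite{KL1,KL2}. Twisted modules for integral lattices are treated in \cite{BK}. Fermionic representations of Lie algebras over quantum tori are given in \cite{G,CG}.

\item \textbf{Howe duality.} Dual pairs for infinite rank affine algebras were studied in \cite{KR,W}. For $\widehat{\mathfrak{sl}}_N(\C_q)$, with $q$ not a root of unity, a fermionic duality with Levi subgroups of $\mathrm{GL}_\ell$ is proved in \cite{CLTW}. Dual pairs on oscillator modules for the classical Lie algebras over quantum tori are obtained in \cite{CHT}.
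\end{itemize}

To state the results, let $P=\Z\epsilon_1\oplus\cdots\oplus\Z\epsilon_N$ with $\la\epsilon_i,\epsilon_j\ra=\delta_{ij}$. As in \cite{CTW}, we fix a triple $(Q,\nu,m)$ with the following properties.

\vspace{2mm}
(H1). $Q$ is an even sublattice of $P$.

(H2). $\nu$ is an isometry of $P$ with $\nu Q=Q$ and $\nu^m=\mathrm{Id}$.

(H3). For even $m$, the integer $\la\nu^{m/2}\alpha,\alpha\ra$ is even for every $\alpha\in Q$.
\vspace{2mm}

Let $\omega$ be a primitive $m$-th root of unity. For a subgroup $\Gamma$ of $\C^*$, consider the following conditions.

\vspace{2mm}
(C1). If $\omega^p\in\Gamma$ and $\omega^p\ne1$, then $\epsilon_i-\nu^p\epsilon_i\notin Q$ for all $i$.

(C2). If $-1\in\Gamma$, then for all $i$ we have $2\epsilon_i\notin Q$ and, when $m$ is even, $\epsilon_i+\nu^{m/2}\epsilon_i\notin Q\setminus\{0\}$.
\vspace{2mm}

We prove that the representation of \cite{CTW} exists for $\Gamma$ if and only if (C1) and (C2) hold (Theorem \ref{thm:sharp}). If either fails, then no graded level one action on $V_T$ extends the action of the Heisenberg algebra. Both failures can be repaired, the first by changing the $2$-cocycle and the second by taking a double cover of $\Gamma$ (Theorem \ref{thm:rep}). In all cases we find every submodule of $V_T$ (Theorem \ref{thm:sub}). For infinite $\Gamma$ we also obtain a duality at all levels, for every involutive algebra and every finite order automorphism (Theorem \ref{thm:dual}). We do not classify all integrable highest weight modules; in type $A$ this is done in \cite{CLTW}.

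The proof in \cite{CTW} expands rational functions whose poles are kept apart by genericity. We instead factor each vertex operator into two fermions, in the manner of \cite{KL1,KL2}, and take the constant term of its Laurent expansion in $\log c$. The residue of this expansion turns out to give the correct $2$-cocycle.

Section 2 defines the Lie algebras, and Section 3 the vertex operators. Section 4 proves a commutator identity for fermionic bilinears. The level one theorems are stated and proved in Section 5. Section 6 treats higher levels, and Section 7 contains applications.

\textbf{Conventions and notations:}

1. We write $\mu_n$ for the group of $n$-th roots of unity, $\Z_m=\Z/m\Z$ and $\delta(y)=\sum_{n\in\Z}y^n$. We fix a square root $\omega^{1/2}$ of $\omega$ of order $2m$.

2. Let $I=\{\pm1,\dots,\pm N\}$ and $\epsilon_{-i}=-\epsilon_i$. Then $\nu$ permutes $I$ by $\nu\epsilon_a=\epsilon_{\nu a}$. Let $m_a$ be the number of $p\in\Z_m$ with $\nu^pa=a$.

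3. For $\alpha\in P$ put $\bar\alpha=\sum_{p\in\Z_m}\nu^p\alpha$ and $s(\alpha)=\frac12\la\alpha,\bar\alpha\ra$, and let $s_a=s(\epsilon_a)$. Pairing $p$ with $-p$ gives
\begin{equation}\label{eq:par}
2s(\alpha)\equiv\la\alpha,\alpha\ra+\la\alpha,\nu^{m/2}\alpha\ra\pmod 2,
\end{equation}
where the last term is omitted for odd $m$. In particular $s(Q)\subset\Z$.

4. Unless stated otherwise, $\Gamma$ is any abelian group with a character $q:c\mapsto q_c\in\C^*$, as in \cite{CGJT,GLTW}. For a subgroup of $\C^*$, the character $q$ is the inclusion.

\section{Twisted $\Gamma$-Lie algebras for an arbitrary group}

In this section we recall the Lie algebras of \cite{CTW}, allowing the central extension to depend on a trace.

\subsection{Traces and central extensions}
Let $\mathcal A$ be a unital associative algebra with an anti-involution $\tau$. Let $\theta$ be an automorphism of $\mathcal A$ that commutes with $\tau$ and satisfies $\theta^m=\mathrm{Id}$. Put $A_{(n)}=m^{-1}\sum_{p\in\Z_m}\omega^{-np}\theta^p(A)$. Let $\C_\Gamma$ be the algebra with basis $t^nT_c$ ($n\in\Z$, $c\in\Gamma$) and relations $T_cT_{c'}=T_{cc'}$, $T_ct=q_ctT_c$. The elements
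$$A(c,n)=A_{(n)}\otimes t^nT_c\qquad(A\in\mathcal A,\ c\in\Gamma,\ n\in\Z)$$
span a subalgebra $R=\bigoplus_nR_n$ of $\mathcal A\otimes\C_\Gamma$, graded by $n$. It contains $t^{\pm m}$ and the $T_c$, and it has the anti-involution $A(c,n)^*=q_c^{-n}\tau(A)(c^{-1},n)$. Set
$$\g=\{x\in R\mid x^*=-x\},\qquad\g_n=\g\cap R_n,\qquad\tilde x=x-x^*.$$
By a \emph{trace} we mean a linear form $f$ on $R$ that vanishes on $R_n$ for $n\ne0$ and satisfies $f(xx')=f(x'x)$ and $f(x^*)=f(x)$. It defines the Lie algebra $\widehat\g_f=\g\oplus\C\mathbf c$, in which $\mathbf c$ is central and
\begin{equation}\label{eq:br}
[x,x']=xx'-x'x+\tfrac n2f(xx')\,\mathbf c,\qquad x\in\g_n,\ x'\in\g.
\end{equation}

\subsection{The algebra attached to a lattice}
For $\alpha,\beta\in P$ set
$$C(\alpha,\beta)=\prod_{p\in\Z_m}(-\omega^{-p})^{\la\alpha,\nu^p\beta\ra},\qquad
\varepsilon'(\alpha,\beta)=\prod_{-m/2<p<0}(-\omega^p)^{\la\alpha,\nu^p\beta\ra}.$$
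These functions are bimultiplicative and $\nu$-invariant. Pairing $p$ with $-p$, or shifting $p$ by one, we obtain
\begin{equation}\label{eq:C}
\begin{gathered}
C(\alpha,\alpha)=(-1)^{\la\alpha,\alpha\ra},\qquad C(\alpha-\nu\alpha,\beta)=\omega^{\la\bar\alpha,\beta\ra},\\
C(\alpha,\beta)\,\varepsilon'(\alpha,\beta)/\varepsilon'(\beta,\alpha)=(-1)^{\la\alpha,\beta\ra}.
\end{gathered}
\end{equation}
Fix a normalized $2$-cocycle $\varepsilon_C$ on $Q$ with $\varepsilon_C(\alpha,\beta)/\varepsilon_C(\beta,\alpha)=C(\alpha,\beta)$, and put $\varepsilon=\varepsilon'\varepsilon_C$. Let $\C[Q,\varepsilon_C]$ be the twisted group algebra, with $e_\alpha e_\beta=\varepsilon_C(\alpha,\beta)e_{\alpha+\beta}$. Fix an automorphism $\hat\nu:e_\alpha\mapsto\eta(\alpha)e_{\nu\alpha}$ of it with $\hat\nu^m=\mathrm{Id}$.

For $a,b\in I$ write $a\sim b$ if $\epsilon_a-\epsilon_b\in Q$. The algebra $\cG(Q)$ has a basis $e_{a,b}$ ($a\sim b$), with
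\begin{gather*}
e_{a,b}e_{b',d}=\delta_{b,b'}\,\varepsilon(\epsilon_a-\epsilon_b,\epsilon_b-\epsilon_d)e_{a,d},\qquad\tr(e_{a,b})=\delta_{a,b},\\
\tau(e_{a,b})=(-1)^{1-\delta_{|a|,|b|}}e_{-b,-a},\qquad\theta(e_{a,b})=\eta(\epsilon_a-\epsilon_b)e_{\nu a,\nu b}.
\end{gather*}
Take $\mathcal A=\cG(Q)$ and $f_0(A(c,0))=m^{-1}\delta_{c,1}\tr(A)$. The Lie algebra of \cite{CTW} is
$$\widehat\cG(Q,\nu,m,\Gamma)=\widehat\g_{f_0}.$$
It is spanned by $\mathbf c$ and the elements $\tilde e_{a,b}(c,n)=e_{a,b}(c,n)-e_{a,b}(c,n)^*$. The pairing $f_0(xx')$ between $\g_n$ and $\g_{-n}$ is nondegenerate.

A \emph{class} is an equivalence class of $\sim$, and a \emph{block} is the union of the classes in one $\nu$-orbit. If $O$ is a block, so is $-O$. Since $s(\epsilon_a-\epsilon_b)=s_a+s_b-\la\bar\epsilon_a,\epsilon_b\ra$, there is $s_O\in\{0,\frac12\}$ with $s_a\in s_O+\Z$ for all $a\in O\cup(-O)$.

A \emph{twist} is a family $\chi=(\chi_O)$ of characters of $\Gamma$, indexed by the blocks, such that
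\begin{equation}\label{eq:twist}
\chi_O\,\chi_{-O}=q^{2s_O}.
\end{equation}
Twists exist whenever $q$ is the square of a character. This holds if $\Gamma$ is free abelian, for any $q$. It holds if $-1\notin\Gamma\subset\C^*$, because the character $c^2\mapsto c$ of $\Gamma^2$ then extends to $\Gamma$. For any $\Gamma\subset\C^*$, it holds for the double cover $\{c\mid c^2\in\Gamma\}$ with $q_c=c^2$.

\section{Generalized Fock space and regularized vertex operators}

In this section we recall the space $V_T$ and define the vertex operators for all values of $c$.

Let $\cH=P\otimes\C$ and $\xi_{(n)}=m^{-1}\sum_{p\in\Z_m}\omega^{-np}\nu^p\xi$. The Heisenberg algebra has generators $\xi(n)$, for $n\in\Z$ and $\xi\in\cH_{(n)}$, with $[\xi(n),\xi'(r)]=m^{-1}n\la\xi,\xi'\ra\delta_{n+r,0}$. The generators with $n\ne0$ act irreducibly on the symmetric algebra $S$ of those with $n<0$. Put
$$\xi(z)=\sum_{n\in\Z}\xi_{(n)}(n)z^{-n},\qquad E^\pm(\xi,z)=\exp\Big(-\sum_{\pm n>0}\frac mn\,\xi_{(n)}(n)z^{-n}\Big).$$
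We have the standard relations (see \cite{L}) $E^\pm(\nu\xi,z)=E^\pm(\xi,\omega^{-1}z)$ and
\begin{equation}\label{eq:EE}
E^+(\alpha,z)E^-(\beta,yz)=E^-(\beta,yz)E^+(\alpha,z)\prod_{p\in\Z_m}(1-\omega^py)^{\la\alpha,\nu^p\beta\ra}.
\end{equation}

Let $T=\bigoplus_\lambda T^\lambda$ be a $\C[Q,\varepsilon_C]$-module, graded by $\lambda\in\{\beta_{(0)}\mid\beta\in P\}$, with $e_\alpha T^\lambda\subset T^{\lambda+\alpha_{(0)}}$. On $T^\lambda$ we let $\xi(0)$ act as $\la\xi,\lambda\ra$. In exponents, $\bar\alpha$ stands for the integer $\la\bar\alpha,\lambda\ra$. We assume that on $T$
\begin{equation}\label{eq:T}
\eta(\alpha)e_{\nu\alpha}=e_\alpha\,\omega^{-\bar\alpha-s(\alpha)}\qquad(\alpha\in Q).
\end{equation}
These modules include those of \cite{CTW}. Submodules and simplicity of $T$ are always meant in the graded sense.

The generalized Fock space is $V_T=T\otimes S$. We give $T^\lambda\otimes1$ the degree $-\frac m2\la\lambda,\lambda\ra$ and $\xi(n)$ the degree $n$. Thus all degrees in $V_T$ are at most $0$.

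\begin{lem}\label{lem:cr}
For every $\nu$-stable sublattice $L\subset Q$, the space $T$ is a direct sum of simple graded $\C[L,\varepsilon_C]$-modules.
\end{lem}

\begin{proof}
The lattice $(1-\nu)L$ has finite index in $L_0=\{\alpha\in L\mid\bar\alpha=0\}$, and by \eqref{eq:T} it acts on $T^\lambda$ by scalars. So $T^\lambda$ is a projective representation of a finite group, and hence a sum of simple $\C[L_0,\varepsilon_C]$-modules. Each of them generates a simple graded $\C[L,\varepsilon_C]$-module, since the $e_\alpha$ are invertible.
\end{proof}

For $\alpha\in P$ put
$$\zeta(\alpha)=2^{\la\alpha,\nu^{m/2}\alpha\ra/2}\prod_{0<p<m/2}(1-\omega^p)^{\la\alpha,\nu^p\alpha\ra},$$
omitting the first factor for odd $m$. From $1-\omega^p=-\omega^p(1-\omega^{-p})$ we get
\begin{equation}\label{eq:zeta}
\zeta(\alpha)\zeta(\beta)\prod_{0<p<m}(1-\omega^p)^{\la\alpha,\nu^p\beta\ra}=\varepsilon'(\alpha,\beta)\zeta(\alpha+\beta).
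\end{equation}
For $a\sim b$ and $\alpha=\epsilon_a-\epsilon_b$, define
\begin{align*}
\kappa_{a,b}(y)&=\prod_{0\le p<m}(1-\omega^py)^{-\la\epsilon_a,\nu^p\epsilon_b\ra}\prod_{0<p<m}(1-\omega^p)^{\la\epsilon_a,\nu^p\epsilon_b\ra},\\
E_{a,b}(y,z)&=E^-(\epsilon_a,z)E^-(-\epsilon_b,yz)E^+(\epsilon_a,z)E^+(-\epsilon_b,yz),\\
\cY_{a,b}(y,z)&=m^{-1}\zeta(\alpha)\kappa_{a,b}(y)\,e_\alpha E_{a,b}(y,z)\,z^{\bar\alpha+s(\alpha)}y^{-\bar\epsilon_b+s_b}.
\end{align*}
The function $\kappa_{a,b}$ has a simple pole at $\omega^{-p}$ if $\nu^pb=a$, and a simple zero there if $\nu^pb=-a$. It has no other zeros or poles in $\C^*$.

Let $O$ be the block of $a$. Applied to a vector, each coefficient of $\cY_{a,b}(y,z)$ in $z$ is $y^{s_O}$ times a rational function of $y$. Given a twist $\chi$ and $c\in\Gamma$, substitute
\begin{equation}\label{eq:subs}
y=q_ce^{-h},\qquad y^{s_O}=\chi_O(c)e^{-s_Oh},
\end{equation}
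and expand in powers of $h$. We define
$$Y^\chi_{a,b}(c,z)=\sum_{n\in\Z}y^\chi_{a,b}(c,n)z^{-n}$$
to be the constant term of this expansion. The operator $y^\chi_{a,b}(c,n)$ has degree $n$.

\begin{lem}\label{lem:Y}
\textup{(a)} $Y^\chi_{a,a}(1,z)=\epsilon_a(z)$.

\textup{(b)} On $T^\lambda\otimes S$ we have $Y^\chi_{a,b}(c,z)=e_{\epsilon_a-\epsilon_b}\otimes Y'(z)$, where $Y'(z)$ is a series of operators on $S$. It vanishes if and only if $q_c$ is a zero of $\kappa_{a,b}$.
\end{lem}

\begin{proof}
For $y=e^{-h}$ we have $E_{a,a}(y,z)y^{-\bar\epsilon_a}=1+hm\,\epsilon_a(z)+O(h^2)$. Since $C(\epsilon_a,\epsilon_a)=-1$, the function $y^{s_a}\kappa_{a,a}(y)$ changes sign under $y\mapsto y^{-1}$. So it equals $h^{-1}+O(h)$, which proves (a).

Part (b) is clear unless $q_c=\omega^{-p}$ with $\nu^pb=a$. In that case $E_{a,b}(q_ce^{-h},z)=E_{a,a}(e^{-h},z)$. Hence $Y'(z)$ is a nonzero multiple of $\epsilon_a(z)$ plus a constant, and is not zero.
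\end{proof}

If $\Gamma\subset\C^*$ is generic and $\chi_O(c)=c^{s_O}$, then a pole occurs only for $a=b$ and $c=1$. By Lemma \ref{lem:Y}(a), the $Y^\chi_{a,b}(c,z)$ are then the operators of \cite{CTW}.

\section{A commutator identity}

In this section $(\mathcal A,\tau,\theta)$ is arbitrary. We compute the commutator of two regularized bilinear expressions in free fermions.

An \emph{orthogonal module} is a graded $R$-module $M=\bigoplus_{k\in\frac12\Z}M_k$, with $\dim M_k<\infty$, that carries a nondegenerate symmetric form such that
$$(M_k,M_l)=0\ \text{ for }k+l\ne0,\qquad(xu,u')=(u,x^*u').$$
Let $\Cl(M)$ be the Clifford algebra, with $uu'+u'u=(u,u')$. Let $F$ be a \emph{restricted} $\Cl(M)$-module, meaning that each vector is killed by $M_k$ for all large $k$.

For $x\in R_n$, and dual bases $\{u_i\}$ of $M_k$ and $\{u^i\}$ of $M_{-k}$, put
$$B_k(x)=\sum_i(xu_i)u^i\in\Cl(M),\qquad\phi_k(x)=\sum_i(xu_i,u^i).$$
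So $\phi_k(x)$ is the trace of $x$ on $M_k$ if $n=0$, and is zero otherwise. For $v\in F$ we have $B_k(x)v=0$ for $k\ll0$ and $B_k(x)v=\phi_k(x)v$ for $k\gg0$. If $x=A(c,0)$, then $xt^m=q_c^mt^mx$, and therefore $\phi_{k+m}(x)=q_c^m\phi_k(x)$.

It follows that $\sum_kB_k(x)v\,y^k$ is a rational function of $y^{1/2}$ with only simple poles in $\C^*$. Substituting $y^{1/2}=e^{-h/2}$, we obtain a Laurent series
$$B(x;h)=f_M(x)h^{-1}+\sigma(x)+O(h).$$
Here $\sigma(x)\in\End F$, and $f_M$ is the linear form that vanishes on $R_n$ for $n\ne0$ and is given by
\begin{equation}\label{eq:fM}
f_M(A(c,0))=\delta_{q_c^m,1}\;m^{-1}\sum_{0<k\le m}\phi_k(A(c,0)).
\end{equation}

\begin{prop}\label{prop:id}
The form $f_M$ is a trace. For $x\in R_n$, $x'\in R$ and $u\in M$ we have $\sigma(x^*)=-\sigma(x)$, $[\sigma(x),u]=\tilde xu$ and
\begin{equation}\label{eq:id}
[\sigma(x),\sigma(x')]=\sigma(\tilde xx'-x'\tilde x)+n\,f_M(\tilde xx').
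\end{equation}
Consequently $\pi(\tilde x)=\sigma(x)$, $\pi(\mathbf c)=1$ defines a representation of $\widehat\g_{f_M}$ on $F$.
\end{prop}

\begin{proof}
For $x'\in R_{-n}$ we have $\phi_k(xx')=\phi_{k-n}(x'x)$. A shift of $k$ does not change the residue, so $f_M(xx')=f_M(x'x)$.

Expanding $x^*u_i$ in a basis of $M_{k+n}$ gives $B_k(x^*)=\phi_{-k-n}(x)-B_{-k-n}(x)$. For $x=A(c,n)$, the series $\sum_k\phi_k(x)y^{-k}$ is killed by $1-q_c^my^{-m}$, so it does not affect the rational functions. Hence $B(x^*;h)=-e^{nh}B(x;-h)$. As $nf_M(x)=0$, this gives $f_M(x^*)=f_M(x)$ and $\sigma(x^*)=-\sigma(x)$.

Next,
$$[B_k(x),u]=\sum_i(u^i,u)\,xu_i-\sum_i(u_i,x^*u)\,u^i.$$
Summing over $k$ gives $[\sigma(x),u]=\tilde xu$. Since $\tilde x$ is skew of degree $n$, we obtain
$$[\sigma(x),B_k(x')]=\sum_i(\tilde xx'u_i)u^i+\sum_i(x'u_i)(\tilde xu^i)=B_k(\tilde xx')-B_{k-n}(x'\tilde x).$$
Thus $[\sigma(x),B(x';h)]=B(\tilde xx';h)-e^{-nh}B(x'\tilde x;h)$, and the constant term of this identity is \eqref{eq:id}. On $\g$ we have $\tilde x=2x$ and $\pi=\frac12\sigma$, so \eqref{eq:id} becomes \eqref{eq:br}.
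\end{proof}

\section{Vertex operator realizations for arbitrary $\Gamma$}

We return to $\mathcal A=\cG(Q)$. We first state the level one results and then prove them.

\subsection{The main theorems}

\begin{thm}\label{thm:rep}
Let $(\Gamma,q)$ be arbitrary, let $\chi$ be a twist, and let $T$ be simple. Under \eqref{eq:subs}, the coefficient of $h^{-1}$ in $\cY_{a,b}(y,z)$ is a scalar $f(e_{a,b}(c,0))$, and these scalars define a trace $f$ on $R$. The assignment
\begin{equation}\label{eq:act}
\tilde e_{a,b}(c,n)\mapsto y^\chi_{a,b}(c,n),\qquad\mathbf c\mapsto1
\end{equation}
is a representation of $\widehat\g_f$ on $V_T$. We have $f=f_0$ if and only if there are no $c\ne1$, $p\in\Z_m$ and $a\in I$ with $q_c=\omega^p$ and $\nu^pa\sim a$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $\Gamma$ be any subgroup of $\C^*$ and let $T\ne0$. The following are equivalent.
\begin{enumerate}
\item[(i)] Conditions \textup{(C1)} and \textup{(C2)} hold.
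\item[(ii)] There is a twist $\chi$ for which \eqref{eq:act} is a representation of $\widehat\cG(Q,\nu,m,\Gamma)$ on $V_T$.
\item[(iii)] There is a representation of $\widehat\cG(Q,\nu,m,\Gamma)$ on $V_T$ in which $\mathbf c$ acts as $1$, each $\g_n$ acts with degree $n$, and $\tilde e_{a,a}(1,n)$ acts as $(\epsilon_a)_{(n)}(n)$ for all $a$ and $n$.
\end{enumerate}
\end{thm}

Let $Q_\Gamma$ be the lattice spanned by the $\alpha\in Q$ with $\la\alpha,\alpha\ra=2$, together with those vectors $2\epsilon_a\in Q$ for which $q(\Gamma)\not\subset\mu_{m_a}$.

\begin{thm}\label{thm:sub}
In the setting of Theorem \ref{thm:rep} or of Theorem \ref{thm:sharp}\textup{(ii)}, the submodules of $V_T$ are exactly the spaces $T'\otimes S$, where $T'$ is a graded $\C[Q_\Gamma,\varepsilon_C]$-submodule of $T$. The module $V_T$ is completely reducible. It is irreducible if and only if $T$ is simple over $\C[Q_\Gamma,\varepsilon_C]$.
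\end{thm}

For generic $\Gamma$, conditions (C1) and (C2) are empty, and the spanning hypothesis of \cite{CTW} says that $Q_\Gamma=Q$. So \cite[Theorem 5.2]{CTW} is a special case.

\subsection{Four lemmas}
In the first three lemmas $T$ is simple.

\begin{lem}\label{lem:ext}
One can extend $\varepsilon_C$ to a normalized cocycle on $P$ with commutator $(-1)^{\la\alpha,\alpha\ra\la\beta,\beta\ra}C(\alpha,\beta)$, extend $\eta$ to $P$, and embed $T$ in a graded $\C[P,\varepsilon_C]$-module $\overline T$, so that \eqref{eq:T} holds on $\overline T$ for all $\alpha\in P$. The map $e_\alpha\mapsto\eta(\alpha)e_{\nu\alpha}$ is then an automorphism of $\C[P,\varepsilon_C]$.
\end{lem}

\begin{proof}
By \eqref{eq:C} the prescribed commutator is alternating, so it comes from a $\C^*$-valued cocycle on $P$. The restriction of this cocycle to $Q$ has the same commutator as $\varepsilon_C$, so the two differ by a coboundary. After rescaling, we may assume that they agree.

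The graded module $\C[P,\varepsilon_C]\otimes_{\C[Q,\varepsilon_C]}T$ is generated by any nonzero homogeneous vector of $T$. Hence it has a simple graded quotient $\overline T$, and $T$ embeds in $\overline T$. The operator $e_{\nu\alpha}^{-1}e_\alpha\omega^{-\bar\alpha-s(\alpha)}$ preserves the grading. By the second identity in \eqref{eq:C}, it commutes with every $e_\beta$. Since $\overline T$ has countable dimension, Schur's lemma shows that it is a scalar $\eta(\alpha)$. The last assertion follows from $s(\alpha+\beta)=s(\alpha)+s(\beta)+\la\bar\alpha,\beta\ra$.
\end{proof}

Now $\varepsilon=\varepsilon'\varepsilon_C$ is defined on $P$. Let $w_\alpha$ ($\alpha\in P$) be the standard basis of $\C[P,\varepsilon]$. Write $w_a=w_{\epsilon_a}$, and for $K\subset I$ let $W_K$ be the span of the $w_a$ with $a\in K$. On $W=W_I$ define
$$(w_a,w_b)=\delta_{a,-b}\,\varepsilon(\epsilon_a,-\epsilon_a),\qquad
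e_{a,b}w_d=\delta_{b,d}\,w_{\epsilon_a-\epsilon_b}w_b,\qquad gw_a=\eta(\epsilon_a)w_{\nu a}.$$

\begin{lem}\label{lem:W}
The form on $W$ is symmetric and $g$-invariant. The action identifies $\cG(Q)$ with $\bigoplus_K\End W_K$, where $K$ runs over the classes. Under this identification $\tr$ is the trace, $\tau$ is the adjoint, and $\theta(A)=gAg^{-1}$.
\end{lem}

\begin{proof}
The form and the action are given by multiplication in $\C[P,\varepsilon]$. As $\varepsilon'$ is $\nu$-invariant, $w_\alpha\mapsto\eta(\alpha)w_{\nu\alpha}$ is an automorphism of this algebra. This gives everything except the statement on $\tau$. For $\alpha=\epsilon_a-\epsilon_b$, the last identity in \eqref{eq:C} gives
$$(w_b,e_{-b,-a}w_{-a})=w_bw_\alpha w_{-a}=(-1)^{\la\alpha,\epsilon_b\ra}(e_{a,b}w_b,w_{-a}),$$
and $\la\alpha,\epsilon_b\ra$ is even exactly when $|a|=|b|$.
\end{proof}

On $\overline V=\overline T\otimes S$ define fields $w(z)=\sum_{k\in\frac12\Z}w(k)z^{-k}$, linear in $w\in W$, by
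$$w_a(z)=m^{-1/2}\zeta(\epsilon_a)\,e_{\epsilon_a}E^-(\epsilon_a,z)E^+(\epsilon_a,z)z^{\bar\epsilon_a+s_a}.$$
On $\overline V$ the formula for $\cY_{a,b}$ makes sense for all $a,b\in I$. For $k\in\frac12\Z$, let $W_{(k)}$ be the $\omega^k$-eigenspace of $g$.

\begin{lem}\label{lem:ferm}
\textup{(a)} We have $(gw)(z)=w(\omega^{-1}z)$ and $g^mw_a=(-1)^{2s_a}w_a$. In particular $g$ is diagonalizable, and $w(k)$ depends only on the component of $w$ in $W_{(k)}$.

\textup{(b)} $w_a(z)w_{-b}(yz)=\varepsilon(\epsilon_a,-\epsilon_b)\cY_{a,b}(y,z)$, with $\kappa_{a,b}$ expanded at $y=0$.

\textup{(c)} For $w\in W_{(k)}$ and $w'\in W_{(l)}$ we have $w(k)w'(l)+w'(l)w(k)=\delta_{k+l,0}(w,w')$.
\end{lem}

\begin{proof}
The first identity in (a) follows from \eqref{eq:T}. Applying it $m$ times gives the second, since $w_a(z)$ involves only powers of $z$ in $s_a+\Z$. Part (b) follows from \eqref{eq:EE} and \eqref{eq:zeta}.

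For (c), compute the product in the opposite order. We have
$$\prod_p(yz-\omega^pz)^{\la\beta,\nu^p\alpha\ra}=C(\alpha,\beta)\prod_p(z-\omega^pyz)^{\la\alpha,\nu^p\beta\ra},$$
and $e_\alpha e_\beta=-C(\alpha,\beta)e_\beta e_\alpha$ for $\alpha=\epsilon_a$, $\beta=-\epsilon_b$. So $-w_{-b}(yz)w_a(z)$ is the right side of (b) with $\kappa_{a,b}$ expanded at $y=\infty$.

The poles of $\kappa_{a,b}$ are simple. Hence the anticommutator of $w_a(z)$ and $w_{-b}(yz)$ is uniquely a sum $\sum_{p\in\Z_m}D_p$ with $(1-\omega^py)D_p=0$. A pole at $y=1$ occurs only for $a=b$. In that case $(1-y)\kappa_{a,a}(y)$ and $E_{a,a}(y,z)$ both equal $1$ at $y=1$. Therefore
$$D_0=m^{-1}(w_a,w_{-b})\,y^{s_a}\delta(y).$$
By (a), $w_{-b}(yz)=(g^pw_{-b})(\omega^pyz)$. So $D_p$ is obtained from $D_0$ by replacing $w_{-b}$ with $g^pw_{-b}$ and $y$ with $\omega^py$. Thus, for every $w'\in W$,
$$w_a(z)w'(yz)+w'(yz)w_a(z)=\sum_{k\in s_a+\Z}\Big(w_a,\ m^{-1}\sum_{p=0}^{m-1}\omega^{pk}g^pw'\Big)y^k.$$
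Comparing coefficients gives (c).
\end{proof}

The last lemma is a form of the factorization of Lepowsky and Wilson \cite{LW2}. Here $T$ is arbitrary.

\begin{lem}\label{lem:Z}
Let $a\sim b$, $\alpha=\epsilon_a-\epsilon_b$ and $c\in\C^*$. Let $\Phi(z)=\sum_n\Phi_nz^{-n}$, where $\Phi_n\in\End V_T$ has degree $n$. Suppose that
$$[\xi(r),\Phi(z)]=\la\xi,\epsilon_a-c^r\epsilon_b\ra z^r\Phi(z)\qquad(r\in\Z,\ \xi\in\cH_{(r)}).$$
Then $\Phi(z)=Z\,E_{a,b}(c,z)z^{\bar\alpha+s(\alpha)}$ for some $Z\in\End T$ with $ZT^\lambda\subset T^{\lambda+\alpha_{(0)}}$.
\end{lem}

\begin{proof}
Call the component in $T\otimes1$ the \emph{vacuum component}. By the case $r=0$ and by homogeneity, the vacuum component of $\Phi(z)(v\otimes1)$ is $Zz^{\bar\alpha+s(\alpha)}v$ for an operator $Z$ as stated. Let $\Psi(z)$ be the difference of the two sides of the asserted formula. It satisfies the same relations as $\Phi(z)$, and $\Psi(z)(T\otimes1)$ has zero vacuum component. The relations with $r<0$ show that $\Psi(z)V_T$ has zero vacuum component. The relations with $r>0$ show that this remains true after applying any product of the $\xi(r)$ with $r>0$. Hence $\Psi(z)=0$.
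\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}
Put $M=\bigoplus_{k\in\frac12\Z}W_{(k)}\otimes t^k$, with the form $(w\otimes t^k,w'\otimes t^l)=\delta_{k+l,0}(w,w')$. By Lemma \ref{lem:ferm}, the map $w\otimes t^k\mapsto w(k)$ makes $\overline V$ a restricted $\Cl(M)$-module.

Each $W_O$ is stable under $g$ and $\cG(Q)$. So $M=\bigoplus_OM_O$, where $M_O$ has degrees in $s_O+\Z$. Let $R$ act on $M_O$ by
\begin{equation}\label{eq:M}
A(c,n)(w\otimes t^k)=\chi_O(c)\,q_c^{k-s_O}\,A_{(n)}w\otimes t^{n+k}.
\end{equation}
This is a graded module by Lemma \ref{lem:W}. The form pairs $M_O$ with $M_{-O}$. For $n+k+l=0$, the identity $(xu,u')=(u,x^*u')$ reduces to
$$\chi_O(c)q_c^{k-s_O}=q_c^{-n}\chi_{-O}(c)^{-1}q_c^{-l+s_O},$$
which is \eqref{eq:twist}. So $M$ is orthogonal, and Proposition \ref{prop:id} applies.

Let $a\sim b$ and $\alpha=\epsilon_a-\epsilon_b$. The sum $\sum_i(e_{a,b}v_i)(z)\,v^i(yz)$, over dual bases $\{v_i\}$ and $\{v^i\}$ of $W$, does not depend on the bases. In the basis $\{w_d\}$ it equals
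$$\frac{\varepsilon(\alpha,\epsilon_b)}{\varepsilon(\epsilon_b,-\epsilon_b)}\,w_a(z)w_{-b}(yz)=\cY_{a,b}(y,z),$$
by Lemma \ref{lem:ferm}(b) and the cocycle identity. In a basis of eigenvectors of $g$, its coefficient of $z^{-n}y^k$ is $B_k(e_{a,b}(1,n))$. By \eqref{eq:M},
$$B_k(e_{a,b}(c,n))=\chi_O(c)q_c^{k-s_O}B_k(e_{a,b}(1,n)).$$
Hence \eqref{eq:subs} turns $\cY_{a,b}(y,z)$ into $\sum_nB(e_{a,b}(c,n);h)z^{-n}$. Its residue is $f_M(e_{a,b}(c,0))$, and $y^\chi_{a,b}(c,n)=\sigma(e_{a,b}(c,n))$. These operators preserve $V_T\subset\overline V$. This proves the first two assertions, with $f=f_M$.

By \eqref{eq:fM}, $f(A(c,0))=0$ unless $q_c=\omega^p$ for some $p$. In that case
\begin{equation}\label{eq:f}
f(A(c,0))=m^{-1}\sum_O\chi_O(c)\,\omega^{-ps_O}\tr\big(A_{(0)}g^p|_{W_O}\big).
\end{equation}
For $c=1$ this is $f_0(A(1,0))$. If $\nu^pa\sim a$ holds for one $a\in O$, it holds for all $a\in O$. Then $g^{-p}|_{W_O}$, extended by zero, lies in $\cG(Q)$, and \eqref{eq:f} is nonzero for this $A$. If it holds for no $a\in O$, then $g^p$ moves every $W_K\subset W_O$, and the term of $O$ vanishes. This proves the last assertion.\qed

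\subsection{Proof of Theorem \ref{thm:sharp}}
(i)$\Rightarrow$(ii). By Lemma \ref{lem:cr} and Theorem \ref{thm:rep}, it suffices to find a twist. One exists if $-1\notin\Gamma$, so let $-1\in\Gamma$. Equation \eqref{eq:twist} is solvable for every pair $O\ne-O$. So it is enough to show that $O=-O$ implies $s_O=0$.

The group $\Z_m$ permutes the classes in $O$ transitively; let $H$ be the stabilizer. For $a\in O$ we have $-a\sim\nu^pa$ for some $p$, and then $2p\in H$. By (C2), $p\notin H$. So $p$ has order $2$ in $\Z_m/H$, and $m$ is even. By (C1), $m/2\notin H$. A cyclic group has at most one element of order $2$, so $-a\sim\nu^{m/2}a$. Now (C2) gives $\nu^{m/2}a=-a$, and $s_O=0$ by \eqref{eq:par}.

(ii)$\Rightarrow$(iii). This follows from Lemma \ref{lem:Y}(a).

(iii)$\Rightarrow$(i). Let $\pi$ be the representation in (iii). Define $W$ and $g$ by means of a simple summand of $T$. Conditions (C1) and (C2) involve only $\Gamma\cap\mu_{2m}$, so we may assume that $\Gamma\subset\mu_{2m}$. Then $t^{2m}$ is central in $R$.

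For $x\in\g_n$ and $x'\in\g_{-n}$, put $x_j=xt^{2mj}$ and $x'_j=x't^{-2mj}$. By \eqref{eq:br},
\begin{equation}\label{eq:lin}
[\pi(x_j),\pi(x'_j)]=\pi([x,x'])+mj\,f_0(xx').
\end{equation}
Since the pairing is nondegenerate, we conclude:
\begin{equation}\label{eq:nv}
\text{if $x\ne0$, then $\pi(x_j)=0$ for at most one $j\in\Z$.}
\end{equation}
We derive a contradiction in each of the three ways in which (i) can fail.

\emph{Case 1: $c=\omega^p\in\Gamma\setminus\{1\}$ and $\nu^pa\sim a$.} Let $O$ be the block of $a$, and put $J=O\cup(-O)$. Let $A\in\cG(Q)$ be $g^{-p}$ on $W_J$ and zero on the other blocks. Then $u=A\otimes T_c$ is central in $R$, because $g^{-p}A'=c^{-n}A'g^{-p}$ whenever $\theta A'=\omega^nA'$.

Let $\mathcal D$ be the span of the $e_{b,b}(1,n)$ with $b\in J$ and $n\in\Z$. Multiplication by $u$ is injective on $\mathcal D$. Suppose that $(ud)^*=ud$ for all $d\in\mathcal D$. Taking $d$ to be the unit of $\mathcal D$ gives $u^*=u$, and then $d^*=d$ for all $d$. This is false, since $\tau(e_{a,a})=e_{-a,-a}$. So $x=ud-(ud)^*$ is nonzero for some homogeneous $d\in\mathcal D$.

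Each $x_j$ commutes with the $\tilde e_{b,b}(1,r)$ in $R$, and the central terms vanish because $c\ne1$. So $\pi(x_j)$ commutes with the Heisenberg algebra. It therefore preserves each $T^\lambda\otimes1$ and is determined by its action on these spaces. Since they are homogeneous, $\pi(x_j)=0$ whenever $x_j$ has nonzero degree. This contradicts \eqref{eq:nv}.

From now on (C1) holds and $-1\in\Gamma$. For $a\sim b$ put $\Phi_{a,b}(z)=\sum_n\pi(\tilde e_{a,b}(-1,n))z^{-n}$. By \eqref{eq:br}, this series satisfies the hypothesis of Lemma \ref{lem:Z} with $c=-1$.

\emph{Case 2: $a\sim-a$.} Here $E^\pm(\epsilon_a,z)E^\pm(\epsilon_a,-z)$ and $z^{2\bar\epsilon_a+4s_a}$ are even in $z$. By Lemma \ref{lem:Z}, $\pi(\tilde e_{a,-a}(-1,n))=0$ for all odd $n$. Since $\tau(e_{a,-a})=e_{a,-a}$, we have $\tilde e_{a,-a}(-1,n)=2e_{a,-a}(-1,n)$ for odd $n$.

This element is nonzero for some odd $n$. That is clear if $m$ is odd. If $m$ is even, the odd components of $e_{a,-a}$ sum to $\frac12(e_{a,-a}-\theta^{m/2}e_{a,-a})$, which is nonzero because $\nu^{m/2}a\ne a$ by (C1). Again we contradict \eqref{eq:nv}.

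\emph{Case 3: $m$ is even, and $b=-\nu^{m/2}a$ satisfies $b\sim a$ and $b\ne\pm a$.} By \eqref{eq:par}, $2s_a$ is odd. So $g^mw_a=-w_a$, and the $\nu$-orbit of $a$ does not contain $-a$.

The operator $e_{a,b}$ is a multiple of $w\mapsto(g^{m/2}w_a,w)w_a$. Hence $\theta^{m/2}\tau(e_{a,b})=-e_{a,b}$, that is, $\tilde e_{a,b}(-1,n)=2e_{a,b}(-1,n)$ for all $n$. Put $x=\tilde e_{a,b}(-1,n)$ and $x'=\tilde e_{b,a}(-1,-n)$. Then
$$f_0(xx')=4m^{-1}(-1)^n\tr\big((e_{a,b})_{(n)}e_{b,a}\big).$$
The traces on the right sum over $n\in\Z_m$ to $\tr(e_{a,b}e_{b,a})\ne0$. So we can choose $n$ with $f_0(xx')\ne0$.

Take $0\ne v\in T^\lambda$. For large $j$ we have $\pi(x_j)(v\otimes1)=0$, by degree. By \eqref{eq:lin}, the vacuum component of $\pi(x_j)\pi(x'_j)(v\otimes1)$ is then a polynomial in $j$ of degree exactly one.

On the other hand,
\begin{align*}
E_{a,b}(-1,z)&=E^-(2\epsilon_a,z)E^+(2\epsilon_a,z),\\
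E_{b,a}(-1,z)&=E^-(-2\epsilon_a,-z)E^+(-2\epsilon_a,-z).
\end{align*}
By Lemma \ref{lem:Z} and \eqref{eq:EE}, the vacuum component of $\Phi_{a,b}(z)\Phi_{b,a}(yz)(v\otimes1)$ is
$$y^r\big(1-(-y)^{m_a}\big)^{-4}\,v'$$
for some $r\in\Z$ and $v'\in T$. For large $j$, its coefficient of $y^{n+2mj}$ is either identically zero or a polynomial in $j$ of degree three. This contradiction completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:sub}}
By Lemma \ref{lem:Y}(a), a submodule is stable under the Heisenberg algebra. It therefore has the form $T'\otimes S$ with $T'$ graded (cf.\ \cite[Theorem 1.7.3]{FLM}). By Lemma \ref{lem:Y}(b), such a space is a submodule if and only if $e_{\epsilon_a-\epsilon_b}T'\subset T'$ whenever $a\sim b$ and some $q_c$ is not a zero of $\kappa_{a,b}$.

For $b\ne-a$ we may take $c=1$. The set of zeros of $\kappa_{a,-a}$ in $\C^*$ is $\mu_{m_a}$. So the operators that occur generate $\C[Q_\Gamma,\varepsilon_C]$. As $Q_\Gamma$ is $\nu$-stable, Lemma \ref{lem:cr} gives complete reducibility.\qed

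\section{Higher levels and Howe duality}

In this section $(\mathcal A,\tau,\theta)$ is again arbitrary. We decompose the modules of Proposition \ref{prop:id} by the method of Howe \cite{H}, combined with a density argument in the spirit of \cite{KR,W}. We use three known facts.

\begin{enumerate}
\item[(F1)] Every restricted $\Cl(M)$-module has the form $\bigwedge(M_{<0})\otimes F_0$, where $F_0$ is the $\Cl(M_0)$-module of vectors killed by $M_{>0}$. In particular, it is completely reducible.
\item[(F2)] \cite[Theorem 2]{H} Let a general linear, orthogonal or symplectic group act on a sum $U$ of copies of its standard module and its dual. Then the invariants in $\bigwedge U$ are generated by those of degree two.
\item[(F3)] \cite[Theorem 4.2.1]{GW} Let a reductive group $G$ act locally regularly on a space $F$ of countable dimension. Let $\mathcal C\subset\End F$ be an irreducible $G$-stable subalgebra on which $G$ acts locally regularly. Then the nonzero spaces $\operatorname{Hom}_G(E,F)$, for $E$ irreducible, are irreducible and pairwise non-isomorphic $\mathcal C^G$-modules.
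\end{enumerate}

Let $M$ be an orthogonal module, and let $G$ be its group of $R$-linear isometries, not assumed to preserve degrees. For a simple restricted $\Cl(M)$-module $F$, let $\widetilde G$ be the group of invertible operators on $F$ that normalize $M$ and act on it by an element of $G$.

\begin{thm}\label{thm:dual}
Suppose that $q(\Gamma)$ is infinite and that $M$ is a direct sum of simple graded $R$-modules. Then $G$ is a finite product of general linear, orthogonal and symplectic groups. The group $\widetilde G$ is a central extension by $\C^*$ of a subgroup of index at most two in $G$, and it commutes with $\widehat\g_{f_M}$. Moreover,
$$F\cong\bigoplus_EE\otimes L(E),$$
where $E$ runs over the irreducible $\widetilde G$-modules that occur in $F$. The $E$ are finite dimensional, and the $L(E)$ are irreducible, pairwise non-isomorphic $\widehat\g_{f_M}$-modules.
\end{thm}

\begin{proof}
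\emph{Step 1: the group $G$.} Since $t^m$ is invertible, $M$ has finitely many simple graded summands. Let $U$ be one of them. Each nonzero $U_k$ is a simple $R_0$-module, so the central elements $T_c$ of $R_0$ act on it by a character $\psi_k$ of $\Gamma$. For nonzero components we have $\psi_{k+n}=\psi_kq^n$. As $q$ has infinite order, these characters are distinct. Hence every submodule of $U$ is graded, $U$ is simple, and $\End_RU=\C$.

Choose a function $\partial$ from the characters of $\Gamma$ to $\frac12\Z$ with
$$\partial(\psi q)=\partial(\psi)+1,\qquad\partial(\psi^{-1})=-\partial(\psi).$$
This is possible: put $\partial(\psi)=j/2$ if $\psi^2=q^j$, and choose one value freely on each remaining pair of mutually inverse cosets of $\la q\ra$. Regrade $M$ by giving the $\psi$-eigenspace of $\Gamma$ the degree $\partial(\psi)$. This shifts each simple summand by a constant. So $M$ is still orthogonal, $F$ is still restricted, and $f_M$ is unchanged. Each $\pi(x)$ changes by an operator that commutes with $\Cl(M)$, that is, by a scalar. This does not affect the assertions.

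We may therefore assume that $\mathcal E=\End_RM$ preserves degrees. Write $M=\bigoplus_UU\otimes E_U$, where the $U$ are simple and pairwise non-isomorphic. Then $\mathcal E=\prod_U\End E_U$. The adjoint is an anti-involution of $\mathcal E$, and $G=\{\gamma\in\mathcal E\mid\gamma^*\gamma=1\}$. Thus $G$ has a factor $\mathrm{GL}(E_U)$ for each exchanged pair of factors of $\mathcal E$, and a factor $\mathrm O(E_U)$ or $\mathrm{Sp}(E_U)$ for each stable one. The $E_U$ are irreducible and pairwise non-isomorphic $G$-modules, so $G$ spans $\mathcal E$. The $B_k(x)$ are $G$-invariant, so $\widetilde G$ commutes with $\pi(\g)$.

\emph{Step 2: duality with $\Cl(M)^G$.} Write $F=\bigwedge(M_{<0})\otimes F_0$ as in (F1). An element $\gamma\in G$ lifts to $\widetilde G$ exactly when twisting by $\gamma$ preserves the isomorphism class of the simple $\Cl(M_0)$-module $F_0$. The lift is then $\bigwedge(\gamma)\otimes\gamma_0$, with $\gamma_0\in\mathrm{GL}(F_0)$ unique up to a scalar.

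If $\dim M_0$ is even, every $\gamma$ lifts, and we let $\mathcal C=\Cl(M)$. If $\dim M_0$ is odd, the elements that lift form the group $G^+=\{\gamma\mid\det\gamma|_{M_0}=1\}$, and $G=G^+\times\{\pm1\}$. In this case let $\mathcal C$ be the even part of $\Cl(M)$. It acts irreducibly on $F$, because $F$ is not isomorphic to its twist by $-1$.

In both cases $\widetilde G$ is reductive, it acts locally regularly on $F$ and $\mathcal C$, and $\mathcal C^{\widetilde G}=\Cl(M)^G$. By (F3), the asserted decomposition holds with $\Cl(M)^G$ in place of $\widehat\g_{f_M}$.

\emph{Step 3: density.} The associated graded algebra of $\Cl(M)$ is $\bigwedge M$. By (F2), $\Cl(M)^G$ is generated by the finite sums $\hat\varphi=\sum_kB_k(\varphi)$, where $\varphi$ is a homogeneous skew operator of finite rank on $M$ that commutes with $G$. Here $B_k(\varphi)$ is given by the same formula as $B_k(x)$.

Fix such a $\varphi$, of degree $n$, and vectors $v_1,\dots,v_r\in F$. Choose $K$ so that $\varphi M_k=0$ for $|k|>K$, and $M_kv_i=0$ for $k>K-|n|$ and all $i$. The operator $\varphi$ commutes with $\mathcal E$. By the Jacobson density theorem, some $x\in R$ agrees with $\varphi$ on $M_k$ for $|k|\le K+|n|$. Replace $x$ by its component of degree $n$, and then by $\frac12\tilde x$. We obtain $x\in\g_n$ that agrees with $\varphi$ on $M_k$ for $|k|\le K$.

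We have $B_k(x)v_i=0$ for $k<-K$, and $B_k(x)v_i=\phi_k(x)v_i$ for $k>K$. Therefore
$$2\pi(x)v_i=\hat\varphi v_i+\lambda v_i\qquad(1\le i\le r),$$
with a scalar $\lambda$ independent of $i$. It follows that every $\widehat\g_{f_M}$-submodule of $F$ is stable under $\Cl(M)^G$. It also follows that every homomorphism between two such submodules commutes with $\Cl(M)^G$. The theorem is now a consequence of Step 2.
\end{proof}

Some hypothesis on $\Gamma$ is needed. For $\Gamma=\{1\}$, the commutant of $\widehat{\mathfrak{gl}}_N$ on the level two Fock space contains $\widehat{\mathfrak{sl}}_2$, and the multiplicities are infinite.

\section{Applications}

We now specialize the theorems to the classical root lattices and to tensor products.

\subsection{Root lattices of types $A$ and $D$}
The lattice $Q(A_{N-1})$ consists of the vectors of $P$ with coordinate sum zero, and $Q(D_N)$ of those with even coordinate sum. Reading off (C1) and (C2) gives the following.

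\begin{cor}
Let $\Gamma\subset\C^*$. The equivalent statements of Theorem \ref{thm:sharp} hold exactly under the following conditions.
\begin{enumerate}
\item For $Q=Q(A_{N-1})$ and $\nu$ a permutation of the $\epsilon_i$: $\Gamma\cap\mu_m=\{1\}$.
\item For $Q=Q(A_{N-1})$ and $-\nu$ a permutation of the $\epsilon_i$: $\Gamma\cap\mu_{m/2}=\{1\}$, and $\nu^{m/2}=-\mathrm{Id}$ if $-1\in\Gamma$.
\item For $Q=Q(D_N)$ and any $\nu$: $\Gamma\cap\mu_{2m}=\{1\}$.\qed
\end{enumerate}
\end{cor}

For $\nu=-\mathrm{Id}$ and $m=2$, part (2) imposes no condition, in agreement with \cite{CGJT}. By part (3), the realizations in \cite{CTW} of the $BC$-graded algebras $\widehat{\mathfrak o}_{2N}(\C_\Gamma)$ and $\widehat{\mathfrak o}^{(2)}_{2N}(\C_\Gamma)$ exist precisely when $-1\notin\Gamma$.

\subsection{Tensor products}
Denote the module \eqref{eq:M} by $M(T,\chi)$. Each of its summands $M_O$ is a simple graded module. Indeed, a graded submodule of $M_O$ is stable under $t^{\pm m}$, so it comes from a subspace of $W_O$ that is stable under $g$ and $\cG(Q)$. Such a subspace is $0$ or $W_O$, since $g$ permutes the non-isomorphic simple modules $W_K\subset W_O$ transitively.

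\begin{cor}
Let $q(\Gamma)$ be infinite, and let $V_{T_1},\dots,V_{T_\ell}$ be modules as in Theorem \ref{thm:rep}, with twists $\chi_1,\dots,\chi_\ell$ and traces $f_1,\dots,f_\ell$. Then $V_{T_1}\otimes\cdots\otimes V_{T_\ell}$ is a completely reducible $\widehat\g_{f_1+\cdots+f_\ell}$-module. Its irreducible summands are modules $L(E)$ for $M=\bigoplus_iM(T_i,\chi_i)$. If all the $M(T_i,\chi_i)$ coincide, then $G$ has one factor $\mathrm{GL}_\ell$ for each pair $O\ne-O$, and one factor $\mathrm O_\ell$ for each block $O=-O$.
\end{cor}

\begin{proof}
Let $u\in M(T_i,\chi_i)$ act on $\overline V_i\otimes\C^2$ as $u\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This is a $\Z_2$-graded Clifford module. The graded tensor product of these modules is a restricted $\Cl(M)$-module, and it contains $\bigotimes_iV_{T_i}$ as a $\widehat\g_{f_M}$-submodule. Now apply (F1) and Theorem \ref{thm:dual}. The description of $G$ follows from Step 1, as the $M_O$ are pairwise non-isomorphic.
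\end{proof}

\subsection{The original central extension at higher level}
When (C1) or (C2) fails, the algebra of \cite{CTW} still acts, unmodified, on several copies of the fermions $w_a(z)$.

\begin{cor}
Let $\Gamma$ be any subgroup of $\C^*$, let $d=|\Gamma\cap\mu_m|$, and let $M$ be the quadratic space of Section 5.3. Then $\widehat\cG(Q,\nu,m,\Gamma)$ acts with $\mathbf c=2d$ on every restricted $\Cl(M\otimes\C^{2d})$-module. If $\Gamma$ is infinite, Theorem \ref{thm:dual} applies to this action.
\end{cor}

\begin{proof}
Take a basis $v_{\pm1},\dots,v_{\pm d}$ of $\C^{2d}$ with $(v_i,v_j)=\delta_{i,-j}$. For $1\le i\le d$, let $R$ act by \eqref{eq:M} on $M_O\otimes v_i$ with $q^i$ in place of $\chi_O$, and on $M_O\otimes v_{-i}$ with $q^{2s_O-i}$ in place of $\chi_O$. The computation after \eqref{eq:M} shows that this module is orthogonal. We have $\sum_{i=1}^dc^{\pm i}=0$ for $1\ne c\in\Gamma\cap\mu_m$. So by \eqref{eq:f} its trace is $2df_0$, and Proposition \ref{prop:id} applies.
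\end{proof}

\subsection{Orthogonal and symplectic algebras}
Theorem \ref{thm:dual} also covers involutions that do not arise from a lattice. Let $U$ and $U'$ be finite dimensional spaces with nondegenerate forms, both symmetric or both alternating. Take $\mathcal A=\End U$ with the adjoint involution, $m=1$, and any infinite $\Gamma\subset\C^*$. Then $U\otimes U'\otimes\C[t^{\pm1}]$, with $T_ct^k=c^kt^k$, is an orthogonal module. Its trace is $A(c,0)\mapsto\delta_{c,1}\dim U'\tr A$. So the orthogonal and symplectic algebras over $\C_\Gamma$ form dual pairs, at level $\dim U'$, with the groups $\widetilde G$ attached to $G=\mathrm O(U')$ and $G=\mathrm{Sp}(U')$ respectively.

\end{document}
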